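\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SLE}{SLE}

\begin{document}

\title{Integrability of SLE via a single shift relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Ang, Holden and Sun for the moments of a boundary conformal derivative of $\SLE_\kappa(\rho_-;\rho_+)$. It covers the whole range of parameters, including the threshold at which the moments become infinite. The original proof passes through conformal welding of quantum surfaces, Liouville conformal field theory and the mating of trees. We use none of these. For $\rho_-=0$ the formula comes from a hypergeometric martingale. The rule for composing two SLE curves turns this case into a shift relation. This one relation determines the moments, because the conformal derivative is at least $1$ and its moments tend to $1$ as $\rho_+\to\infty$.
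\end{abstract}

\section{Introduction}

The Schramm--Loewner evolution (SLE)~\cite{Sch} is the canonical model for conformally invariant interfaces in the plane, and the laws of many of its observables are known exactly. The classical way to find such a law is to apply It\^o's formula along the Loewner flow and solve the resulting differential equation. This works best when the equation has a single variable, as for the conformal radii of the conformal loop ensemble~\cite{SSW}.

A second method was introduced by Ang, Holden and Sun~\cite{AHS}. It realizes SLE as the interface in a conformal welding of Liouville quantum gravity (LQG) surfaces~\cite{AHS-weld}, and then imports exact formulas from Liouville conformal field theory~\cite{RZ1,RZ2} and the mating of trees~\cite{DMS}. Its first application was the law of a conformal derivative of $\SLE_\kappa(\rho_-;\rho_+)$, for which It\^o's formula gives an equation in two variables. Ang, Sun and Yu~\cite{ASY} later added a third force point, again by welding.

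In this paper we prove the theorem of~\cite{AHS} without LQG. We know of no earlier proof that does so. The closest work in spirit is that of Miller and Werner~\cite{MWe}. They point out that other formulas first proved through LQG, for the backbone exponent and for annulus crossing probabilities, can be recovered by solving two-variable equations explicitly. Here we avoid the two-variable equation altogether.

\subsection{The moment formula for $\SLE_\kappa(\rho_-;\rho_+)$}\label{subsec:result}

Throughout the paper we assume that
\begin{equation}\label{eq:range}
\kappa>0,\qquad \rho_->-2,\qquad \rho_+>\max\{-2,\tfrac\kappa2-4\}.
\end{equation}
Consider an $\SLE_\kappa(\rho_-;\rho_+)$ curve $\eta$ from $0$ to $\infty$ in the upper half-plane $\bbH$, with force points at $0^-$ and $0^+$; Appendix~\ref{app:sle} recalls the definition. Almost surely $\eta$ misses the point $1$. Write $I$ for the component of $(0,\infty)\setminus\eta$ containing $1$, and $D$ for the component of $\bbH\setminus\eta$ that borders $I$. The endpoints of $I$ are the first and last points of $\partial D$ visited by $\eta$. We denote by $\psi$ the conformal map from $D$ onto $\bbH$ which sends them to $0$ and $\infty$, respectively, and fixes $1$.

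The answer involves the double gamma function $\Gamma_b$, recalled in~\eqref{eq:gamma-int}. With $b=\sqrt\kappa/2$, put
\begin{equation}\label{eq:F}
F(x)=\frac{\Gamma_b\big(\frac{2+\rho_+}{\sqrt\kappa}-\frac{\sqrt\kappa}2+\frac x2\big)\,\Gamma_b\big(\frac{4+\rho_+}{\sqrt\kappa}-\frac x2\big)}
{\Gamma_b\big(\frac{4+\rho_-+\rho_+}{\sqrt\kappa}-\frac{\sqrt\kappa}2+\frac x2\big)\,\Gamma_b\big(\frac{6+\rho_-+\rho_+}{\sqrt\kappa}-\frac x2\big)}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{AHS}}]\label{thm:main}
Assume~\eqref{eq:range} and set $\lambda_0=\frac1\kappa(\rho_++2)(\rho_++4-\frac\kappa2)$. If $\lambda<\lambda_0$ and $\alpha\in\C$ is either root of $1-\frac\alpha2(\frac{\sqrt\kappa}2+\frac2{\sqrt\kappa}-\frac\alpha2)=\lambda$, then
\[
\E[\psi'(1)^\lambda]=\frac{F(\alpha)}{F(\sqrt\kappa)}.
\]
If $\lambda\ge\lambda_0$, the moment is infinite.
\end{theorem}

\subsection{From one shift relation to the general formula}\label{subsec:outline}

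For $\kappa\le4$ the proof has three steps.
\begin{enumerate}
\item When $\rho_-=0$ there is only one conformal invariant to follow. It\^o's formula gives the hypergeometric equation, and Gauss's summation gives the moments.
\item Drawing one SLE curve to the right of another composes the maps $\psi$. In suitable coordinates, this says that $\log\E[\psi'(1)^\lambda]$ is an additive function of an interval $[u,v]$. Step~1 evaluates it on all intervals of length $2/\sqrt\kappa$, so we know how it changes when an interval is shifted by $2/\sqrt\kappa$.
\item Since $\psi'(1)\ge1$, this additive function has a constant sign. Step~1 then shows that it tends to $0$ as the interval is shifted to infinity. This determines it.
\end{enumerate}
The case $\kappa>4$ follows by SLE duality.

Besides the basic properties of SLE, we quote two results on SLE: the conditional law of one flow line given another, and duality. They are stated as Propositions~\ref{prop:ig} and~\ref{prop:duality}. Both are also inputs to~\cite{AHS}, except that we use the first one at $\kappa=4$ as well as for $\kappa<4$.

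The composition relation in Step~2, the monotonicity it implies, and the reduction by duality are ideas from~\cite[Section 5.3]{AHS}; we include their proofs. That paper combines \emph{two} shift relations, coming from the cases $\rho_-=0$ and $\rho_-=\frac\kappa2-2$, and computes both cases through LQG. The two shifts settle irrational $\kappa$ and negative $\lambda$. The remaining parameters are reached by continuity in $\kappa$, an a priori moment bound, and analytic continuation. Our main observation is that the behavior at infinity can replace the second shift. The only case left to compute is then the one accessible to It\^o's formula, and all $\kappa\le4$ and $\lambda<\lambda_0$ are treated at once.

Step~1 uses standard tools. The processes in it appear in the study of boundary exponents of SLE, see e.g.~\cite{Law,WZ}, and the exponent $\lambda_0$ appears in~\cite[Theorem 1.8]{MWu}. The martingale argument is a boundary analog of the one in~\cite{SSW}. It was remarked in~\cite[Section 5.2]{AHS} that the answer for $\rho_-=0$ is a hypergeometric value. Step~3 is modeled on the proof of the Bohr--Mollerup theorem~\cite{Art}. The results of~\cite{AHS} on uniform embeddings and welding are not needed here, and we do not reprove them.

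\bigskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:formula} rewrites the formula of Theorem~\ref{thm:main} as an integral. Section~\ref{sec:martingale} carries out Step~1. Section~\ref{sec:shift} carries out Steps~2 and~3 and completes the proof.

\section{The double gamma ratio in symmetric coordinates}\label{sec:formula}

In this section we choose coordinates in which the needed properties of $F(\alpha)/F(\sqrt\kappa)$ can be read off. Let $b=\sqrt\kappa/2$ and $Q=b+\frac1b$. For $\operatorname{Re}z>0$, the double gamma function is given by
\begin{equation}\label{eq:gamma-int}
\log\Gamma_b(z)=\int_0^\infty\left(\frac{e^{-zt}-e^{-Qt/2}}{(1-e^{-bt})(1-e^{-t/b})}-\frac{(z-Q/2)^2}{2}e^{-t}+\frac{z-Q/2}{t}\right)\frac{dt}t,
\end{equation}
and it satisfies the classical identity
\begin{equation}\label{eq:gamma-shift}
\frac{\Gamma_b(z)}{\Gamma_b(z+1/b)}=\frac{b^{z/b-1/2}}{\sqrt{2\pi}}\,\Gamma(z/b).
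\end{equation}

We replace $(\rho_-,\rho_+)$ by the pair $(u,v)$, where
\begin{equation}\label{eq:uv}
q=\frac12\Big(\frac1b-b\Big),\qquad u=q+\frac{\rho_++2}{\sqrt\kappa}=\frac{\rho_++4}{\sqrt\kappa}-\frac Q2,\qquad v=u+\frac{\rho_-+2}{\sqrt\kappa},
\end{equation}
and say that $\eta$ has \emph{type} $(u,v)$. Since $u+q=(\rho_++4-\frac\kappa2)/\sqrt\kappa$, the conditions on $\rho_\pm$ in~\eqref{eq:range} are equivalent to $|q|<u<v$, and $\lambda_0=u^2-q^2$. The case $\rho_-=0$ is the case $v=u+1/b$.

Next write $\alpha=Q+2p$. The equation for $\alpha$ becomes $\lambda=p^2-q^2$, so $\lambda<\lambda_0$ means that $p$ is purely imaginary or lies in $(-u,u)$. For such $p$ define
\begin{equation}\label{eq:Phi}
\Phi(u,v)=\int_0^\infty\frac{2(\cosh pt-\cosh qt)\,(e^{-ut}-e^{-vt})}{(1-e^{-bt})(1-e^{-t/b})}\,\frac{dt}t .
\end{equation}
The integrand is real, is bounded near $0$, and decays exponentially. It does not depend on the sign of $p$, that is, on the choice of the root $\alpha$. We suppress the dependence of $\Phi$ on $\kappa$ and $\lambda$.

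\begin{lemma}\label{lem:rewrite}
For $|q|<u<v$ and $\lambda<u^2-q^2$, we have
\[
\frac{F(\alpha)}{F(\sqrt\kappa)}=e^{\Phi(u,v)}\qquad\text{and}\qquad
e^{\Phi(u,u+1/b)}=\frac{\Gamma(\frac{u+p}b)\Gamma(\frac{u-p}b)}{\Gamma(\frac{u+q}b)\Gamma(\frac{u-q}b)}.
\]
\end{lemma}
\begin{proof}
Substituting~\eqref{eq:uv} into~\eqref{eq:F} gives
\[
F(Q+2p)=\frac{\Gamma_b(u+p)\Gamma_b(u-p)}{\Gamma_b(v+p)\Gamma_b(v-p)}.
\]
Since $\sqrt\kappa=Q-2q$, it follows that
\[
\frac{F(\alpha)}{F(\sqrt\kappa)}=\frac{H(u)}{H(v)},\qquad\text{where}\quad H(x)=\frac{\Gamma_b(x+p)\Gamma_b(x-p)}{\Gamma_b(x+q)\Gamma_b(x-q)}.
\]
By~\eqref{eq:gamma-int}, for $x\ge u$ we have
\[
\log H(x)=\int_0^\infty\left(\frac{2(\cosh pt-\cosh qt)\,e^{-xt}}{(1-e^{-bt})(1-e^{-t/b})}-\lambda e^{-t}\right)\frac{dt}t .
\]
Hence $H(u)/H(v)=e^{\Phi(u,v)}$. For the second identity, apply~\eqref{eq:gamma-shift} to each of the four factors of $H(u)/H(u+1/b)$. The powers of $b$ and $2\pi$ cancel.
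\end{proof}

\begin{lemma}\label{lem:Phi}
Under the same assumptions:
\begin{enumerate}
\item[(i)] $\Phi(u,w)=\Phi(u,v)+\Phi(v,w)$ for all $w>v$;
\item[(ii)] $\Phi(u+s,v+s)\to0$ as $s\to\infty$;
\item[(iii)] $\Phi(u,v)\to\infty$ as $\lambda\uparrow u^2-q^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear from~\eqref{eq:Phi}. Shifting by $s$ multiplies the integrand by $e^{-st}$, so (ii) follows by dominated convergence. For $p\in(|q|,u)$ the integrand is positive, and as $p\uparrow u$ it increases to a function asymptotic to $1/t$ at infinity. Monotone convergence gives (iii).
\end{proof}

\section{The case $\rho_-=0$ via a hypergeometric martingale}\label{sec:martingale}

This section is devoted to the following special case of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:base}
Let $\kappa\in(0,4]$, $u>|q|$ and $\lambda<u^2-q^2$. If $\eta$ has type $(u,u+1/b)$, then $\E[\psi'(1)^\lambda]=e^{\Phi(u,u+1/b)}$.
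\end{proposition}

We express $\psi'(1)$ through the Loewner flow in Section~\ref{subsec:flow}, and compute its moments in Section~\ref{subsec:mart}.

\subsection{The conformal derivative along the Loewner flow}\label{subsec:flow}

We start with a remark that holds for all parameters in~\eqref{eq:range}. Let $\Omega$ be the union of $D$, $I$ and the mirror image of $D$ in $\R$. By Schwarz reflection, $\psi$ extends to a conformal map from $\Omega$ onto the slit plane $\C\setminus(-\infty,0]$. Its inverse maps the slit plane into itself and fixes $1$, so the Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
1\le\psi'(1)<\infty.
\end{equation}

For the rest of this section let $\kappa\le4$ and $\rho_-=0$. We use the Loewner maps $g_t$, the driving function $W$ and the force point $V=V^+$ from Appendix~\ref{app:sle}. Let $T\in(0,\infty]$ be the time at which $1$ is swallowed, which is the first time $\eta$ hits $[1,\infty)$. Set $R_t=V_t-W_t$, and for $t<T$ set
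\[
X_t=g_t(1)-W_t,\qquad Y_t=\frac{R_t}{X_t}\in[0,1),\qquad J_t=\frac{g_t'(1)}{g_t(1)-V_t}=\frac{g_t'(1)}{X_t-R_t}.
\]
Thus $Y_0=0$ and $X_0=J_0=1$. From~\eqref{eq:loewner} and~\eqref{eq:sde} we get $d\log g_t'(1)=-2X_t^{-2}\,dt$ and
\begin{equation}\label{eq:J}
d\log(X_t-R_t)=-\frac{2\,dt}{X_tR_t},\qquad d\log J_t=\frac{2(1-Y_t)}{X_tR_t}\,dt.
\end{equation}

\begin{lemma}\label{lem:limit}
Almost surely, $J_t$ increases to $\psi'(1)$ as $t\uparrow T$, and $\sup_{t<T}Y_t=1$.
\end{lemma}
\begin{proof}
The process $J$ is increasing by~\eqref{eq:J}. For $t<T$, remove $\eta([0,t])$ and its mirror image from the slit plane, and let $\Omega_t$ be the component of the remaining set that contains $1$. By reflection, $(g_t-V_t)/(g_t(1)-V_t)$ maps $\Omega_t$ conformally onto the slit plane. It fixes $1$ and has derivative $J_t$ there. The domains $\Omega_t$ decrease as $t\uparrow T$. Their kernel with respect to $1$ is $\Omega$, because after time $T$ the curve does not enter the region it has cut off. The Carath\'eodory kernel theorem gives $J_t\to\psi'(1)$.

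Now consider the event that $\sup_{t<T}Y_t<1$. Since $J$ is bounded, the second equation in~\eqref{eq:J} shows that $\int_0^T(X_tR_t)^{-1}\,dt<\infty$ on this event. By the first equation, $X_t-R_t$ is then bounded away from $0$, and hence so is $X_t$. This forces $T=\infty$. The first equation also gives $X_t\le1+R_t$. Therefore $\int_0^\infty(1+R_t)^{-2}\,dt<\infty$, and in particular
\[
Z_t:=\int_t^{2t}\frac{ds}{(1+R_s)^2}\longrightarrow0\qquad\text{as }t\to\infty.
\]
It remains to see that this has probability zero. By Brownian scaling of $R$, the variable $Z_t$ has the law of $\int_1^2(t^{-1/2}+R_s)^{-2}\,ds$, which is at least $Z_1$ when $t\ge1$. Fatou's lemma gives $\P[Z_t\to0]\le\P[Z_1<\eps]$ for every $\eps>0$. Since $Z_1>0$, we are done.
\end{proof}

\subsection{The martingale}\label{subsec:mart}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
We have $dX_t=(2/X_t+\rho_+/R_t)\,dt-\sqrt\kappa\,dB_t$. Applying It\^o's formula to $1-Y_t=(X_t-R_t)/X_t$ and using~\eqref{eq:J}, we find
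\[
dY_t=\frac{1-Y_t}{X_tR_t}\big(\rho_++2+(2-\kappa)Y_t\big)\,dt-\frac{\sqrt\kappa\,(1-Y_t)}{X_t}\,dB_t .
\]
So if $f$ is smooth on $(-1,1)$, the drift of $M_t=J_t^\lambda f(Y_t)$ is $J_t^\lambda\frac{1-Y_t}{X_tR_t}$ times
\[
\frac\kappa2\,y(1-y)f''(y)+\big(\rho_++2+(2-\kappa)y\big)f'(y)+2\lambda f(y),\qquad y=Y_t.
\]
After division by $\kappa/2=2b^2$, this expression is $y(1-y)f''+(c-(a_++a_-+1)y)f'-a_+a_-f$, where
\[
a_\pm=\frac{-q\pm p}b,\qquad c=\frac{u-q}b>0.
\]
This is the hypergeometric operator. Hence $M$ is a local martingale on $[0,T)$, with $M_0=1$, for the choice $f(y)={}_2F_1(a_+,a_-;c;y)$.

We check that $f$ is positive and continuous on $[0,1]$. Euler's transformation~\cite[Theorem 2.2.5]{AAR} reads
\[
f(y)=(1-y)^{(u+q)/b}\,{}_2F_1\Big(\frac{u-p}b,\frac{u+p}b;c;y\Big),\qquad 0\le y<1.
\]
The last series has positive coefficients, because $(u+kb)^2-p^2>0$ for all $k\ge0$. Moreover $c-a_+-a_-=(u+q)/b>0$, so $f$ is continuous at $1$. Gauss's summation~\cite[Theorem 2.2.2]{AAR} and Lemma~\ref{lem:rewrite} give
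\begin{equation}\label{eq:gauss}
f(1)=\frac{\Gamma(\frac{u-q}b)\Gamma(\frac{u+q}b)}{\Gamma(\frac{u-p}b)\Gamma(\frac{u+p}b)}=e^{-\Phi(u,u+1/b)}.
\end{equation}

For $y\in(0,1)$ let $\tau_y$ be the first time $Y$ hits $y$. By Lemma~\ref{lem:limit}, $\tau_y<T$ almost surely. Since $M$ is a positive local martingale, Fatou's lemma gives $f(y)\,\E[J_{\tau_y}^\lambda]\le1$. As $J$ increases from $1$, it follows that
\[
\sup_{t\le\tau_y}M_t\le(1+J_{\tau_y}^\lambda)\max_{[0,1]}f
\]
is integrable. Optional stopping therefore applies, and $\E[J_{\tau_y}^\lambda]=1/f(y)$.

Finally let $y\uparrow1$. Since $Y$ is continuous and less than $1$ on $[0,T)$, we have $\tau_y\uparrow T$, and so $J_{\tau_y}\uparrow\psi'(1)$ by Lemma~\ref{lem:limit}. By monotone convergence if $\lambda\ge0$, and bounded convergence if $\lambda<0$, we get $\E[\psi'(1)^\lambda]=1/f(1)$. Now use~\eqref{eq:gauss}.
\end{proof}

\section{The shift relation and proof of Theorem~\ref{thm:main}}\label{sec:shift}

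In Section~\ref{subsec:ig} we state the two quoted results on SLE. In Section~\ref{subsec:shift} we prove the formula for $\kappa\le4$, and in Section~\ref{subsec:end} we finish the proof.

\subsection{Two inputs from imaginary geometry}\label{subsec:ig}

\begin{proposition}[{\cite[Proposition 7.4]{MS} for $\kappa<4$; \cite[Section 2]{WW} for $\kappa=4$}]\label{prop:ig}
Let $\kappa\in(0,4]$ and $\rho_1,\rho_2,\rho_3>-2$. An $\SLE_\kappa(\rho_1;\rho_2+\rho_3+2)$ curve $\eta_L$ and an $\SLE_\kappa(\rho_1+\rho_2+2;\rho_3)$ curve $\eta_R$, both from $0$ to $\infty$ in $\bbH$, can be coupled as follows. The curve $\eta_R$ stays weakly to the right of $\eta_L$. Given $\eta_L$, in each component of $\bbH\setminus\eta_L$ to the right of $\eta_L$, the curve $\eta_R$ is an $\SLE_\kappa(\rho_2;\rho_3)$ from the first to the last boundary point visited by $\eta_L$.
\end{proposition}

In the language of these references, take a Gaussian free field $h$ with boundary values $-\frac\pi{\sqrt\kappa}(\rho_1+\rho_2+3)$ on $(-\infty,0)$ and $\frac\pi{\sqrt\kappa}(\rho_3+1)$ on $(0,\infty)$. Then $\eta_R$ and $\eta_L$ are the flow lines (level lines if $\kappa=4$) of $h$ and $h+\frac\pi{\sqrt\kappa}(\rho_2+2)$, respectively.

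The second input is SLE duality, which goes back to Zhan~\cite{Zha} and Dub\'edat~\cite{Dub}.

\begin{proposition}[{\cite[Theorem 1.4]{MS}}]\label{prop:duality}
Let $\kappa>4$, $\rho_->-2$ and $\rho_+>\frac\kappa2-4$, and let $\eta$ be an $\SLE_\kappa(\rho_-;\rho_+)$ from $0$ to $\infty$ in $\bbH$. The image of the right boundary of $\eta$ under $z\mapsto1/\bar z$ is the trace of an $\SLE_{\wt\kappa}(\wt\rho_-;\wt\rho_+)$ from $0$ to $\infty$, where
\begin{equation}\label{eq:dual}
\wt\kappa=\frac{16}\kappa,\qquad \wt\rho_-+2=\frac4\kappa(\rho_-+2),\qquad \wt\rho_++4=\frac4\kappa(\rho_++4).
\end{equation}
\end{proposition}

The inversion appears because~\cite{MS} describes the boundary as a flow line running from $\infty$ to $0$.

\subsection{Shifting to infinity}\label{subsec:shift}

Fix $\kappa\in(0,4]$ and $\lambda\in\R$. For a curve of type $(u,v)$, put
\[
L(u,v)=\log\E[\psi'(1)^\lambda]\in(-\infty,\infty].
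\]
The first assertion of the next lemma is the composition relation of~\cite{AHS}, written in the coordinates~\eqref{eq:uv}.

\begin{lemma}\label{lem:additive}
For $|q|<u<v<w$ we have $L(u,w)=L(u,v)+L(v,w)$ and $|L(u,v)|\le|L(u,w)|$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:ig} with
\[
\rho_1+2=\sqrt\kappa\,(w-v),\qquad\rho_2+2=\sqrt\kappa\,(v-u),\qquad\rho_3+2=\sqrt\kappa\,(u-q).
\]
Then $\eta_L$ has type $(v,w)$ and $\eta_R$ has type $(u,w)$. Let $\psi_L:D_L\to\bbH$ and $\psi_R:D_R\to\bbH$ be the associated maps. The part of $\eta_R$ crossing $D_L$ is sent by $\psi_L$ to a curve $\eta_0$ which has type $(u,v)$ and is independent of $\eta_L$. Let $\psi_0$ be the map associated with $\eta_0$. The maps $\psi_R$ and $\psi_0\circ\psi_L$ both send $D_R$ onto $\bbH$ with the same normalization, so they are equal. Thus $\psi_R'(1)=\psi_0'(1)\psi_L'(1)$, and independence gives the identity, whether or not the moments are finite.

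By~\eqref{eq:schwarz}, the three terms of the identity are all nonnegative if $\lambda\ge0$ and all nonpositive if $\lambda\le0$. The inequality follows.
\end{proof}

\begin{proposition}\label{prop:simple}
For $\kappa\in(0,4]$, $|q|<u<v$ and $\lambda<u^2-q^2$, we have $L(u,v)=\Phi(u,v)$.
\end{proposition}
\begin{proof}
For every $x\ge u$ we have $\lambda<x^2-q^2$, so $L(x,x+1/b)=\Phi(x,x+1/b)$ by Proposition~\ref{prop:base}. Both $L$ and $\Phi$ are additive, by Lemmas~\ref{lem:additive} and~\ref{lem:Phi}(i). Hence
\begin{equation}\label{eq:lattice}
L(x,x+n/b)=\Phi(x,x+n/b)\qquad\text{for all }x\ge u\text{ and all integers }n\ge1.
\end{equation}
Fix an integer $k>b(v-u)$. For $s\ge0$, Lemma~\ref{lem:additive} and~\eqref{eq:lattice} give
\begin{equation}\label{eq:squeeze}
|L(u+s,v+s)|\le|\Phi(u+s,u+s+k/b)|<\infty.
\end{equation}
Now take $s=n/b$. Cutting the interval $[u,v+s]$ at $v$ and at $u+s$ gives
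\[
L(u,v)+L(v,v+s)=L(u,u+s)+L(u+s,v+s),
\]
and the same identity holds for $\Phi$. Subtracting and using~\eqref{eq:lattice}, we obtain the shift relation
\[
L(u,v)-\Phi(u,v)=L(u+s,v+s)-\Phi(u+s,v+s).
\]
As $n\to\infty$, both terms on the right tend to $0$, by~\eqref{eq:squeeze} and Lemma~\ref{lem:Phi}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\lambda<\lambda_0$. By Lemma~\ref{lem:rewrite} we must show that
\begin{equation}\label{eq:goal}
\E[\psi'(1)^\lambda]=e^{\Phi(u,v)}.
\end{equation}
For $\kappa\le4$ this is Proposition~\ref{prop:simple}.

For $\kappa>4$, let $\wt\psi$ be the map associated with the $\SLE_{\wt\kappa}(\wt\rho_-;\wt\rho_+)$ curve of Proposition~\ref{prop:duality}. The sets $D$ and $I$ depend only on the right boundary of $\eta$, so $\wt\psi(z)=1/\overline{\psi(1/\bar z)}$. In particular $\wt\psi'(1)=\psi'(1)$. The substitution~\eqref{eq:dual} sends $(b,q)$ to $(1/b,-q)$. It preserves $Q$, $(\rho_++4)/\sqrt\kappa$ and $(\rho_-+2)/\sqrt\kappa$, hence also $u$, $v$, $\lambda_0$ and $p^2=\lambda+q^2$. So it leaves the integral~\eqref{eq:Phi} unchanged, and~\eqref{eq:goal} follows from Proposition~\ref{prop:simple} for $\wt\kappa<4$.

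Finally suppose that $\lambda\ge\lambda_0$. By~\eqref{eq:schwarz}, $\E[\psi'(1)^\lambda]\ge\E[\psi'(1)^{\lambda'}]$ for all $\lambda'<\lambda_0$. The right side tends to $\infty$ as $\lambda'\uparrow\lambda_0$, by~\eqref{eq:goal} and Lemma~\ref{lem:Phi}(iii).
\end{proof}

\appendix
\section{Background on $\SLE_\kappa(\rho_-;\rho_+)$}\label{app:sle}

We collect here the definition and the basic properties used above; see~\cite[Section 8.3]{LSW}, \cite{MS}, and~\cite{WW} for $\kappa=4$. The Loewner maps driven by a continuous real function $W$ solve
\begin{equation}\label{eq:loewner}
\partial_tg_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z.
\end{equation}
A point $z$ is swallowed when $g_t(z)-W_t$ reaches $0$. For $\SLE_\kappa(\rho_-;\rho_+)$ with $\rho_\pm>-2$, the processes $V^-\le W\le V^+$ start from $0$ and satisfy, in integrated form,
\begin{equation}\label{eq:sde}
dW_t=\sqrt\kappa\,dB_t+\frac{\rho_-\,dt}{W_t-V_t^-}+\frac{\rho_+\,dt}{W_t-V_t^+},\qquad dV_t^\pm=\frac{2\,dt}{V_t^\pm-W_t},
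\end{equation}
where $B$ is a standard Brownian motion. Almost surely there is a continuous curve $\eta$ from $0$ to $\infty$ such that $g_t$ maps the unbounded component of $\bbH\setminus\eta([0,t])$ conformally onto $\bbH$. The curve is simple if $\kappa\le4$, and under~\eqref{eq:range} it almost surely misses any given point of $(0,\infty)$. In other simply connected domains it is defined by conformal mapping.

The force point $V_t^+$ is the image under $g_t$ of the rightmost point of $\eta([0,t])\cap\R$, approached from the right. When $\rho_-=0$, the process $(V^+-W)/\sqrt\kappa$ is a Bessel process of dimension $1+2(\rho_++2)/\kappa>1$ started from $0$. In particular it is a semimartingale, spends zero Lebesgue time at $0$, and satisfies Brownian scaling.

\end{document}
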